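# $\Lambda_b\to p$ transition form factors at next-to-leading power

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the ${\cal O}(\alpha_s^2)$ hard-scattering contribution to the $\Lambda_b\to p$ form factors at large recoil through next-to-leading power in the three-quark sector. The kernels are gauge invariant, are given in closed form for all helicities, and include the transverse-momentum terms omitted in earlier work. For light-cone distribution amplitudes (LCDAs) with the standard endpoint behavior, their singularities are at most logarithmic. The largest power correction is $\alpha_s^2\ln^4(E/\Lambda)/E^3$, and we determine its coefficient. It comes from the $(\Lambda_b,p)$ twist pairs $(2,5)$, $(3,4)$ and $(4,3)$. The pair $(4,5)$, which dominates the existing perturbative QCD (PQCD) prediction $f_1(0)=0.27\pm0.12$, is suppressed by a further power. We trace the discrepancy to an interchange of the two light-cone vectors in the $\Lambda_b$ projector of that calculation, which turns logarithmic singularities into power singularities. With the same inputs, the leading-power term is about $0.01$. The soft overlap contribution is not calculated here.

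## 1 Introduction

The observation of $CP$ violation in $\Lambda_b$ decays [1] calls for a QCD description of exclusive $b$-baryon amplitudes. Their simplest ingredients are the $\Lambda_b\to p$ form factors. Lattice QCD determines them best at low recoil [2,3], and the extrapolation of Ref. [2] gives $f_1(0)=0.22\pm0.08$. Light-cone sum rules give $f_1(0)=0.14\pm0.03$ [4] and have reached next-to-leading order [5,6]. Factorization approaches to hadronic decays need to know, in addition, how much of a form factor arises from hard gluon exchange.

Wang showed in soft-collinear effective theory that the leading power is $\alpha_s^2\Lambda^2/E^2$ and factorizes into leading-twist LCDAs [7]. Here $E$ is the proton energy and $\Lambda$ is a hadronic scale. Jet functions that convert two soft quarks into collinear ones were also studied for nucleon form factors [8]. The soft overlap is of order $\Lambda^3/E^3$ but carries no factor of $\alpha_s$ [9], so the next-to-leading power (NLP) is of direct interest.

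Han, Li, Li, Shen, Xiao and Yu included higher-twist LCDAs in the PQCD approach [10]. They obtained $f_1(0)=0.27\pm0.12$, of which $0.25$ comes from the twist-4 $\Lambda_b$ LCDA and the twist-5 proton LCDAs. Later predictions for $CP$ violation build on this result [11]. The calculation drops the terms of the projectors that contain transverse derivatives, although these are of the same power as the higher-twist terms it keeps. To our knowledge, the NLP kernels have not been derived.

We derive them here for all three-quark operators. We match on on-shell quarks with transverse momenta, as in Refs. [12–14], and use light-front rules [15]. We then determine the endpoint structure and the hierarchy of the twists, and explain why it differs from that of Ref. [10]. As in that work, we omit radiative corrections and operators containing a gluon field strength or an extra quark pair.

Section 2 sets up the framework and derives the kernels. Section 3 contains the results and the comparison with PQCD, and Section 4 is a summary. The kernels are listed in Appendix A.

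## 2 Theoretical framework

### 2.1 Kinematics

We use the form factors of Ref. [10],

$$\langle p|\bar u\gamma_\mu(1-\gamma_5)b|\Lambda_b\rangle=\bar N\big[f_1\gamma_\mu-if_2\sigma_{\mu\nu}q^\nu+f_3q_\mu-(g_1\gamma_\mu-ig_2\sigma_{\mu\nu}q^\nu+g_3q_\mu)\gamma_5\big]u_{\Lambda_b}.\tag{1}$$

The $\Lambda_b$ has velocity $v=(n+\bar n)/2$ with $n\cdot\bar n=2$, and the proton moves along $n$. For any vector we write $a^+=\bar n\cdot a$, $a^-=n\cdot a$, $a_T=a^1+ia^2$ and $\bar a_T=a^1-ia^2$. The large component of the proton momentum is $P\simeq2E\sim m_b$.

Label 1 denotes the $u$ quark from the weak vertex. Labels 2 and 3 denote the spectator $u$ and $d$ quarks. The outgoing momenta $p_i$ and the incoming soft momenta $k_i$ are light-like, with

$$p_i^+=P_i=y_iP,\quad p_{iT}=P_i\zeta_i,\quad k_i^-=\omega_i,\quad k_{iT}=\omega_iz_i,\quad \textstyle\sum_iP_i\zeta_i=0 .$$

Thus $z_i\sim1$ and $\zeta_i\sim\Lambda/P$. The indices $i\ne j$ run over the two spectators unless stated otherwise. We abbreviate

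$$P_{ab}=P_a+P_b,\quad \zeta_{ab}=\zeta_a-\zeta_b,\quad z_{ij}=z_i-z_j,\quad \omega=\omega_2+\omega_3,\quad \rho_i=\frac{\omega_i}{\omega},\quad \tau_i=\frac{P_i}{P_{23}},$$

$$w=\rho_2\tau_2+\rho_3\tau_3,\quad z=\rho_2z_2+\rho_3z_3,\quad \eta_i=\zeta_i+\frac{\omega_iz_i}{P_i}.$$

Chirality is conserved along each light line. We set $\sigma_i=+$ if spectator $i$ has the chirality of quark 1, and $\sigma_i=-$ otherwise. For $\sigma=+$, a string of Dirac matrices becomes an alternating product of

$$\tilde M(a)=\begin{pmatrix}a^-&-\bar a_T\\-a_T&a^+\end{pmatrix},\qquad M(a)=\begin{pmatrix}a^+&\bar a_T\\a_T&a^-\end{pmatrix},$$

taken between the spinors

$$\bar u(p_i)\to\sqrt{P_i}\,(1,\bar\zeta_i),\qquad u(k_i)\to\sqrt{\omega_i}\,(\bar z_i,1)^T.\tag{2}$$

For $\sigma=-$, barred and unbarred quantities are exchanged.

### 2.2 Light-cone distribution amplitudes of baryons

The two entries in Eq. (2) are the components $q_{(1)}=\frac14\slashed n\slashed{\bar n}q$ and $q_{(2)}=\frac14\slashed{\bar n}\slashed nq$. The leading-twist, or good, component is $q_{(1)}$ for a collinear quark and $q_{(2)}$ for a soft quark. Define the light-ray diquark operators

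$$O_{\alpha\alpha}=u_{(\alpha)}^TC\gamma_5\slashed v\,d_{(\alpha)},\qquad O_{\alpha\beta}=u_{(\alpha)}^TC\gamma_5\,d_{(\beta)}\quad(\alpha\ne\beta).$$

With colors antisymmetrized, their matrix elements in momentum space are

$$\langle0|O_{\alpha\beta}h_v|\Lambda_b\rangle=\tfrac12\Psi_{\alpha\beta}\,u_{\Lambda_b},\qquad\langle0|O_{\alpha\beta}u_{(1)}|p\rangle=\frac P4\Big(\frac{m_p}P\Big)^{\alpha+\beta-2}\Phi_{\alpha\beta}\,N_{(1)}.\tag{3}$$

The definitions of Ref. [16], in which $\omega_i=n\cdot k_i$, give

$$\Psi_{22}=f^{(2)}\psi_2,\quad\Psi_{21}=\tfrac12f^{(1)}\psi_3^{+-},\quad\Psi_{12}=\tfrac12f^{(1)}\psi_3^{-+},\quad\Psi_{11}=f^{(2)}\psi_4.\tag{4}$$

In the notation of Ref. [17], and with a suitable phase of the proton state,

$$\Phi_{11}=V_1-A_1+2T_1,\qquad\Phi_{22}=V_4+A_4+T_4+T_8+S_2-P_2 .$$

These have twists 3 and 5. The functions $\Phi_{12}$ and $\Phi_{21}$ have twist 4.

At NLP we also need transverse moments. Let $f$ be a monomial in the soft transverse momenta, realized as derivatives on the good fields of chiralities $\sigma=(\sigma_2,\sigma_3)$. We write its $\Lambda_b$ matrix element as $\frac14S_\sigma[f]\,u_{\Lambda_b}$. Likewise, $\frac14P^{3/2}C_\sigma[g]$ is the proton matrix element of a monomial $g$ in the collinear transverse momenta. In particular,

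$$S_{\mp\pm}[1]=f^{(2)}\psi_2,\qquad C_{-+}[1]=V_1-A_1,\qquad C_{+-}[1]=2T_1 .$$

Corrections of order $1/m_b$ to the $\Lambda_b$ matrix element matter only in the leading-power term. We understand them to be included in $S[1]$ by using the QCD $b$ field there.

Let $(z_i^\sigma,\zeta_i^\sigma)$ stand for $(\bar z_i,\bar\zeta_i)$ if $\sigma_i=+$, and for $(z_i,\zeta_i)$ if $\sigma_i=-$. By Eq. (2), these factors convert a good component into the other one. Their moments are therefore the higher-twist LCDAs of Eq. (3).

Rotational invariance selects the monomials that contribute. Define the charge of a monomial as the number of its unbarred factors minus the number of its barred factors. The light system in the $\Lambda_b$ has spin zero, so the soft charge must be $-(\sigma_2+\sigma_3)/2$. The collinear charge plus $(1+\sigma_2+\sigma_3)/2$ must be $+\frac12$ or $-\frac12$. The two cases correspond to a proton helicity equal or opposite to that of quark 1.

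The endpoint analysis of Sec. 3.2 uses one assumption.

**(E)** The functions $S_\sigma[f]/(\omega_2\omega_3)$ and $C_\sigma[g]/(y_1y_2y_3)$ are smooth up to the boundary, for monomials in $k_{iT},\bar k_{iT}$ and $p_{iT},\bar p_{iT}$ with $i=2,3$. The former decrease exponentially with $\omega$. A monomial containing the conjugate of $z_i^\sigma$ or $\zeta_i^\sigma$ has an additional factor $\omega_i$ or $y_i$, respectively.

These endpoint powers correspond to the collinear conformal spins $1$, $1/2$ and $3/2$ of the fields involved [18]. For the LCDAs of Eq. (3) they give the usual behavior [14,16,17],

$$\Psi_{\alpha\beta}\to\hat\Psi_{\alpha\beta}\,\omega_2^{\alpha-1}\omega_3^{\beta-1},\qquad\Phi_{\alpha\beta}\to\hat\Phi_{\alpha\beta}\,y_2^{2-\alpha}y_3^{2-\beta}\qquad(\omega_{2,3},\,y_{2,3}\to0).\tag{5}$$

### 2.3 Hard kernels

On the antisymmetric color state, $T_a\cdot T_b=-2/3$ for every pair of quarks. The three-gluon diagrams are proportional to commutators of these products and vanish. The other 14 diagrams carry a factor $\kappa=\frac23g^2$ for each gluon.

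Put $\ell_i=p_i-k_i$, $\ell=\ell_2+\ell_3$, $K_i=p_1+\ell_i$ and $Q=p_1+\ell$. With $S(K)=\slashed K^{-1}$ and $S_b(K)=(\slashed K-m_b)^{-1}$, the amplitude for a current $\bar u\Gamma b$ is

$$\begin{aligned}{\cal M}=\kappa^2\bar u(p_1)\Big\{&\sum_{i\ne j}\big[\slashed A_iS(K_i)\slashed A_jS(Q)\Gamma+\slashed A_iS(K_i)\Gamma S_b(p_b-\ell_j)\slashed A_j\\&\qquad+\Gamma S_b(p_b-\ell)\slashed A_jS_b(p_b-\ell_i)\slashed A_i\big]\\&+\slashed BS(Q)\Gamma+\Gamma S_b(p_b-\ell)\slashed B\Big\}u_b,\end{aligned}\tag{6}$$

where

$$A_i^\mu=\frac{\bar u(p_i)\gamma^\mu u(k_i)}{\ell_i^2},\qquad B^\mu=\frac{J_2^\mu+J_3^\mu}{\ell^2},$$

$$J_j^\mu=\bar u(p_j)\big[\slashed A_iS(p_j+\ell_i)\gamma^\mu+\gamma^\mu S(k_j-\ell_i)\slashed A_i\big]u(k_j).$$

We call the sum over $i\neq j$ in Eq. (6) class I, and the two $B$ terms class II. All external quarks are on shell, so the Ward identity makes each class invariant under $A_i\to A_i+c\,\ell_i$ and $B\to B+c\,\ell$. We use this freedom to set $A_i^+=B^+=0$.

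For $\sigma_i=+$, Eq. (2) gives $\ell_i^2=-P_i\omega_i|1-\zeta_i\bar z_i|^2$. After removing a factor $-2/\sqrt{P_i\omega_i}$, the field is

$$\begin{aligned}A_{iT}&=\frac{P_i}{\ell_i^+(1-z_i\bar\zeta_i)}\simeq1+z_i\bar\eta_i,\qquad\bar A_{iT}=\frac{\omega_i\bar z_i^2}{\ell_i^+(1-\bar z_i\zeta_i)}\simeq\frac{\omega_i\bar z_i^2}{P_i},\\A_i^-&=\bar\zeta_iA_{iT}+\bar A_{iT}/\bar z_i\simeq\bar\eta_i .\end{aligned}\tag{7}$$

For an internal momentum $K$, define $\zeta_K=K_T/K^+$ and $D_K=K^2/K^+$. A vertex and a propagator act on a row spinor $r$ or a column spinor $c$ as

$$\begin{aligned}r_1'&=\frac{r_1(A^--\bar A_T\zeta_K)-r_2A_T}{D_K},&r_2'&=\bar\zeta_Kr_1'-\frac{r_1\bar A_T}{K^+},\\c_1'&=\frac{c_1(A^--A_T\bar\zeta_K)-c_2\bar A_T}{D_K},&c_2'&=\zeta_Kc_1'-\frac{c_1A_T}{K^+}.\end{aligned}\tag{8}$$

Below we omit the common factor $4\kappa^2\sqrt{P_1/(P_2P_3\omega_2\omega_3)}$. We denote by ${\cal T}$ the first component of the row spinor that reaches the weak vertex when all gluons attach to light lines.

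**Class I.** Applying Eq. (8) twice, with $D_{K_i}\simeq-\omega_i$, gives

$${\cal T}^{\rm I}=\frac1{D_Q}\sum_{i\ne j}\Big[\frac{\bar A_{iT}A_{jT}}{K_i^+}-\frac{V_iV_j'}{\omega_i}\Big],\qquad D_Q\simeq-\omega+\sum_{a=1}^3P_a|\zeta_a|^2-\frac{\omega^2|z|^2}P.\tag{9}$$

The vertices are

$$V_i=\begin{cases}\bar\eta_i-\bar\zeta_1&\sigma_i=+\\\eta_i-\zeta_{K_i}&\sigma_i=-\end{cases}\qquad V_j'=\begin{cases}\bar\eta_j-\bar\zeta_{K_i}&\sigma_j=+\\\eta_j-\zeta_Q&\sigma_j=-.\end{cases}$$

Here $K_i^+=P_{1i}-\omega_i|z_i|^2$, $\zeta_{K_i}\simeq-(P_j\zeta_j+\omega_iz_i)/P_{1i}$ and $\zeta_Q\simeq-\omega z/P$.

**Class II.** In our normalization $J_j=-P_j\omega_j\hat J_j$. For $\sigma_j=+$ one has $M(\hat J_j)=c\,r'+c'r$, with $r=(1,\bar\zeta_j)$ and $c=(\bar z_j,1)^T$.

Define $\hat J_\perp=\hat J_T-\zeta_\ell\hat J^+$, and similarly $\bar{\hat J}_\perp$, where $\zeta_\ell\simeq-(P_1\zeta_1+\omega z)/P_{23}$. Current conservation gives $B^-=\zeta_\ell\bar B_T+\bar\zeta_\ell B_T-2(J_2^++J_3^+)/(\ell^+)^2$. Hence

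$$\begin{aligned}{\cal T}^{\rm II}&=\frac1{D_Q}\Big[\frac{2\sum_jP_j\omega_j\hat J_j^+}{(\ell^+)^2}+\bar B_T(\zeta_\ell-\zeta_Q)+B_T(\bar\zeta_\ell-\bar\zeta_1)\Big],\\B_T&\simeq\sum_j\rho_j\tau_j\hat J_{j\perp},\qquad \bar B_T\simeq\sum_j\rho_j\tau_j\bar{\hat J}_{j\perp},\end{aligned}\tag{10}$$

with $\ell^+=P_{23}-\sum_i\omega_i|z_i|^2$.

For $(\sigma_i,\sigma_j)=(-,+)$, put $X=(\eta_i-\zeta_\ell-\omega_jz_j/P_{23})/\omega_i$. Equation (8) then gives

$$\begin{aligned}\hat J_j^+&=-\frac1\omega\Big[1+\bar z_{ij}\eta_i+\zeta_i\bar z+\bar\zeta_iz-\frac{\omega|z|^2}{P_i}\Big]-\bar z_jX,\\\hat J_{j\perp}&=-X-\frac{\zeta_i-\zeta_\ell}\omega+\frac z{P_i},\qquad\bar{\hat J}_{j\perp}=-\frac{\bar z_j}{P_{23}}-\frac{\bar\zeta_j-\bar\zeta_\ell}\omega .\end{aligned}\tag{11}$$

For $(\sigma_i,\sigma_j)=(+,+)$ it gives

$$\hat J_j^+=-\frac{\bar z_j\bar\zeta_{ij}}{\omega_i}+{\cal O}(\bar z^2),\qquad\hat J_{j\perp}=-\frac{\bar\zeta_{ij}}{\omega_i}-\frac{\bar z_{ij}}{P_i},\qquad\bar{\hat J}_{j\perp}\simeq0.\tag{12}$$

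The terms quadratic in $\bar z_{2,3}$ are removed by the selection rule. The cases with $\sigma_j=-$ follow by exchanging barred and unbarred quantities.

By Eq. (8), the second component of the row spinor is $-{\cal U}/P$ at NLP, where

$${\cal U}=-\sum_{i\ne j}\frac{V_i\bar A_{jT}}{\omega_i}+\bar B_T.\tag{13}$$

**Heavy line.** In this gauge the attachments to the $b$ quark start at NLP. The Dirac equation gives

$$S_b(p_b-\ell)\slashed Au_b\simeq\Big[-\frac{A^-}{\ell^+}+\frac{\slashed n}{2m_b}\Big(\frac{A^-\slashed{\bar n}}2+\slashed A_\perp\Big)\Big]u_b .$$

The two orderings of a double attachment sum to $2A_2\cdot A_3\,u_b/(m_bP_{23})$. At zero transverse momentum $B^-=\beta\equiv-2w/P_{23}$ for opposite spectator chiralities.

Collecting the terms allowed by the selection rules, we obtain the amplitude through NLP:

$$\begin{aligned}{\cal M}={}&e_1\Gamma\Big[{\cal T}-\frac\beta{P_{23}}-\frac1{m_bP_{23}}+\frac{\beta\,\slashed n\slashed{\bar n}}{4m_b}+\frac{{\cal U}\,\slashed n\slashed\epsilon_-}{2m_b}\Big]u_b\\&-e_2\Gamma\Big[\frac{\cal U}P+\frac{\slashed n\slashed\epsilon_+}{2m_bP_{12}}\Big]u_b .\end{aligned}\tag{14}$$

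Here $e_{1,2}$ are the barred spinors $(1,0)$ and $(0,1)$, and $\epsilon_\pm$ are defined by $a_\perp=a_T\epsilon_++\bar a_T\epsilon_-$.

Equation (14) is written for $\sigma=(-,+)$, and $(+,-)$ follows from $2\leftrightarrow3$. For $(\pm,\pm)$ only ${\cal T}$ and ${\cal U}$ are present. The expansions of Eqs. (9)–(13) are listed in Appendix A.

## 3 Results

### 3.1 Form factors and power counting

Replacing the spinors by the matrix elements of Sec. 2.2 gives a color factor $1/6$ and two factors $1/4$. Since $4\kappa^2/96=8\pi^2\alpha_s^2/27$, a kernel $Y$ contributes

$$\langle\!\langle Y\rangle\!\rangle=\frac{8\pi^2\alpha_s^2}{27P}\sum_\sigma\int\frac{d\omega_2d\omega_3}{\omega_2\omega_3}\int\frac{[dy]}{y_2y_3}\,S_\sigma C_\sigma[Y_\sigma].\tag{15}$$

Here $[dy]=dy_1dy_2dy_3\,\delta(1-\sum y_a)$, and each monomial $fg$ in $Y_\sigma$ is replaced by $S_\sigma[f]C_\sigma[g]$.

Equations (14) and (15) give the form factors of any current. At $q^2=0$ we have $q\propto\bar n$ and $P=m_{\Lambda_b}$, so $\Gamma=\slashed{\bar n}$ isolates $f_1$ and $g_1$:

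$$\frac{f_1+g_1}2=\Big\langle\!\!\Big\langle{\cal T}-\frac\beta{P_{23}}+\frac\beta{m_b}-\frac1{m_bP_{23}}\Big\rangle\!\!\Big\rangle,\qquad\frac{f_1-g_1}2=-\frac{\langle\!\langle{\cal U}\rangle\!\rangle}{m_b}.\tag{16}$$

The power of any twist pair follows from Eqs. (6)–(8). If all transverse momenta were of order $\sqrt{P\Lambda}$, no diagram in our gauge would exceed the leading term ${\cal T}\sim1/(P\omega)$. Each actual transverse momentum therefore costs at least $(\Lambda/P)^{1/2}$, and only integer powers occur. A pair of twists $(2+s,3+c)$ contains $s+c$ transverse momenta, so it is suppressed by at least $(\Lambda/P)^{\lceil(s+c)/2\rceil}$. Table 1 shows the result.

**Table 1.** Largest possible power of each twist pair in a form factor. A dagger marks the pairs that enter through ${\cal U}$.

| $\Lambda_b$ twist | proton twist 3 | twist 4 | twist 5 | twist 6 |
|---|---|---|---|---|
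| 2 | $P^{-2}$ | $P^{-3}$ † | $P^{-3}$ | $P^{-4}$ |
| 3 | $P^{-3}$ † | $P^{-3}$ | $P^{-4}$ | $P^{-4}$ |
| 4 | $P^{-3}$ | $P^{-4}$ | $P^{-4}$ | $P^{-5}$ |

At leading power, ${\cal T}_{-+}=-(1/P_{12}+\beta)/\omega$. In the static limit $\psi_2$ is symmetric in its arguments, so $w$ can be replaced by $1/2$. The common leading-power form factor is then

$$\xi_0=\frac{8\pi^2\alpha_s^2}{27P^2}\,f^{(2)}I_p\int\frac{d\omega_2d\omega_3\,\psi_2}{\omega\,\omega_2\omega_3},\tag{17}$$

$$I_p=\int\frac{[dy]}{y_2y_3}\Big[\frac{V_1-A_1+2T_1}{1-y_1}-\frac{V_1-A_1}{1-y_3}-\frac{2T_1}{1-y_2}\Big]=90\phi_3^0+10\phi_3^++\frac{130}3\phi_3^-.$$

The last equality holds for the LCDAs of Ref. [17].

The first term of $I_p$ is class II. Reference [7] states that the corresponding two diagrams cancel. In Feynman gauge they are proportional to $J^-/\ell^-$ and $-J^+/\ell^+$, which are equal because $\ell\cdot J=0$. They therefore add. For the asymptotic proton LCDA, this changes $I_p$ from $-90\phi_3^0$ to $+90\phi_3^0$.

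We take the inputs of Ref. [10]: $\psi_2=\omega_2\omega_3e^{-\omega/\omega_0}/\omega_0^4$, $\omega_0=0.4$ GeV, $f^{(2)}=0.021$ GeV$^3$ and $(\phi_3^0,\phi_3^+,\phi_3^-)=(0.53,\,0.57,\,2.11)\times10^{-2}$ GeV$^2$. The $\omega$ integral equals $\omega_0^{-3}$ and $I_p=1.45$ GeV$^2$. At $P=5.62$ GeV,

$$\xi_0=0.011\,(\alpha_s/0.5)^2.\tag{18}$$

### 3.2 Endpoint logarithms at next-to-leading power

We define the hard-scattering contribution by requiring both spectator gluons to be off shell, $|\ell_i^2|\simeq P_i\omega_i>\mu^2$, with $\mu$ fixed. Let $L=\ln(P\Lambda/\mu^2)$. We now show that, under assumption (E), $f_1(0)$ and $g_1(0)$ both equal

$$\boxed{\ \xi_0+\frac{8\pi^2\alpha_s^2}{81}\,\frac{L^4}{P^3}\sum_{\alpha,\beta=1}^2m_p^{\alpha+\beta-2}\,\hat\Psi_{\alpha\beta}\hat\Phi_{\alpha\beta}+{\cal O}\Big(\frac{\alpha_s^2L^3}{P^3}\Big).\ }\tag{19}$$

The constants are those of Eq. (5), and they belong to the twist pairs $(4,3)$, $(3,4)$ and $(2,5)$. A change of $\mu$ affects only the remainder.

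**Absence of power divergences.** Express the kernels through $k_{iT}$ and $p_{iT}$. By (E), the integrand of Eq. (15) is a sum of bounded functions multiplied by $y_1$ and by the coefficients of the monomials.

Now use $\rho_i,\tau_i\le1$, $P_a\le P_{ab}$ and $\omega_i\le\omega$ in Eqs. (A1)–(A5). They show that $y_1$ times each NLP coefficient in ${\cal T}$ is bounded by a constant times $1/(P^2y_2y_3\omega_2\omega_3)$. The NLP part of $\langle\!\langle{\cal T}\rangle\!\rangle$ therefore has the form

$$\frac{8\pi^2\alpha_s^2}{27P^3}\int\frac{dy_2}{y_2}\frac{dy_3}{y_3}\frac{d\omega_2}{\omega_2}\frac{d\omega_3}{\omega_3}\,F(y,\omega),\tag{20}$$

where $F$ is bounded and decreases exponentially with $\omega$. All singularities are thus at most logarithmic.

The remaining terms are less singular:

- The coefficients in ${\cal U}$ are bounded by a constant times $\sum_i1/(P_i\omega_i)$, so they give at most $L^2$.
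- The term $\beta/P_{23}$ gives one logarithm.
- The other terms of Eq. (14) with an explicit $1/m_b$ converge.
- The cut changes $\xi_0$ by at most ${\cal O}(\mu^2L^3/P^3)$.

**The double endpoint.** Let $y_{2,3}\to0$ and $\omega_{2,3}\to0$ at fixed $\tau_i$ and $\rho_i$. By (E), only the factors $z_i^\sigma$ and $\zeta_i^\sigma$ survive. Appendix A then gives

$${\cal T}_{-+}\to R(\rho,\tau)\frac{z_2\bar z_3}{P_2P_3}+R(\tau,\rho)\frac{\zeta_2\bar\zeta_3}{\omega_2\omega_3},\tag{21}$$

$$R(\rho,\tau)=1+\rho_2^3\tau_2^2+\rho_3^3\tau_3^2+\tau_2\tau_3(\rho_2^2+\rho_3^2)\,w,$$

and

$${\cal T}_{\pm\pm}\to\sum_{i\ne j}\Big[\big(1+\rho_i^2\tau_i+\rho_j\tau_j^2\big)\frac{\zeta_i^\sigma z_j^\sigma}{\omega_iP_j}-\rho_i\tau_i(\rho_j+\tau_j)\frac{\zeta_i^\sigma z_i^\sigma}{\omega_jP_j}\Big].\tag{22}$$

Consider the four strongly ordered regions, in which $\rho_2$ and $\tau_2$ each tend to 0 or 1. The second term of Eq. (22) vanishes in all four. Each of the other weights tends to $1+\Theta$, where

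$$\Theta=\theta\big[(y_2-y_3)(\omega_2-\omega_3)\big].$$

Class I supplies the 1, and class II supplies $\Theta$. Every chirality sector thus reduces to the allowed terms of a single product,

$${\cal T}\to(1+\Theta)\prod_{i=2,3}\Big(\frac{z_i^\sigma}{P_i}+\frac{\zeta_i^\sigma}{\omega_i}\Big).\tag{23}$$

The first term in each bracket selects the component $q_{(1)}$ in both baryons, and the second selects $q_{(2)}$ in both. The same operator $O_{\alpha\beta}$ therefore appears on the two sides, and the sum over $\sigma$ gives $(m_p/P)^{\alpha+\beta-2}\Psi_{\alpha\beta}\Phi_{\alpha\beta}$. Equation (5) then yields

$$F\to(1+\Theta)\sum_{\alpha,\beta}m_p^{\alpha+\beta-2}\hat\Psi_{\alpha\beta}\hat\Phi_{\alpha\beta}.$$

The difference between $F$ and this limit is bounded by a constant times

$$y_2+y_3+\omega/\Lambda+\min(\rho_2,\rho_3)+\min(\tau_2,\tau_3).$$

Each of these terms removes one logarithmic integration from Eq. (20), so the difference contributes ${\cal O}(L^3)$. The same holds for the region $\omega\gtrsim\Lambda$.

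**The logarithmic volume.** Put $a_i=\ln(1/y_i)$ and $b_i=\ln(\Lambda/\omega_i)$. Each spectator ranges over the triangle $a_i,b_i\ge0$, $a_i+b_i\le L$. The term 1 gives $(L^2/2)^2$. The term $\Theta$ gives

$$2\int_{\rm triangle}da\,db\;\frac{(L-a-b)^2}2=\frac{L^4}{12}.$$

The sum is $L^4/3$, which establishes Eq. (19). Since this term multiplies $e_1\Gamma u_b$ in Eq. (14), it is the same for every current.

**Checks.** The kernels pass three tests that were not imposed in their derivation.

1. The two weights in Eq. (21) come from different expressions, Eqs. (A2) and (A3). They are exchanged by $\rho\leftrightarrow\tau$, as expected from the symmetry between soft and collinear variables at the endpoint. Equation (22) has the same symmetry.

2. Take only spectator $i$ to the endpoint and keep the terms that survive under (E). In every sector the part proportional to $1/(P_i\omega_i)$ is $2(\eta_i^\sigma/\omega_i)(V_j'/\omega_j)$, with $\eta_i^\sigma=\zeta_i^\sigma+\omega_iz_i^\sigma/P_i$. This is a universal factor times the one-gluon kernel. The two classes contribute equally and build the color factor $2\times\frac23=C_F$. Such logarithms are familiar from soft quark exchange in meson form factors [19].

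3. At $\zeta_a=0$, the shift $z_i\to z_i+z$ is a Lorentz transformation. It acts as $r_1\to r_1+zr_2$ and tilts the eikonal line $\bar n$ that replaces the $b$ quark. At $k_{iT}=0$, the tilted line couples to $A_2$, $A_3$ and $B$ with the factors $-z/P_2$, $-\bar z/P_3$ and $-|z|^2\beta/P_{23}$. This predicts the correction $|z|^2[1/(P_2P_3)+1/(P_{12}P_3)-\beta/P_{23}]$ to ${\cal T}_{-+}$. Equations (A1) and (A3) reproduce it at $z_2=z_3=z$.

### 3.3 Comparison with the PQCD calculation

Table 1 places the pair $(4,5)$ two powers below the leading one, yet this pair dominates in Ref. [10]. The reason lies in the projector used there,

$$M_2\propto\slashed n\,\psi_2+\slashed{\bar n}\,\psi_4,\tag{24}$$

with the proton moving along $n$ and the LCDAs depending on $n\cdot k_i$. By Eqs. (3) and (4), the twist-2 LCDA must be proportional to ${\rm Tr}[\slashed nM_2]$. For Eq. (24) this trace is proportional to $\psi_4$. Equation (24) is correct in the convention of Ref. [6], where the light baryon moves along $\bar n$. In the kinematics of Ref. [10], the two vectors must be interchanged.

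The tabulated kernels of Ref. [10] show that this is more than a misprint. Let $x_i=\omega_i/m_{\Lambda_b}$ and $x=x_2+x_3$. Take the entries labelled twist 4 × twist 3 for the diagrams $D_{4,5,7,8,9,11}$, and divide them by the listed denominators. Their sum is

$$\frac{4\psi_4}{x_2x_3y_2y_3\,x}\Big[\frac{2w\,(V_1-A_1+2T_1)}{1-y_1}-\frac{V_1-A_1}{1-y_3}-\frac{2T_1}{1-y_2}\Big].\tag{25}$$

This is our leading-power integrand, term by term, with $\psi_4$ in place of $\psi_2$. We derived that integrand from good components alone, so it must multiply $\psi_2$. Equation (25) also confirms that the class II diagrams add.

Two further sets of entries agree with Eq. (21) at the double endpoint:

- The entries labelled twist 2 × twist 3 for $D_{1,2}$ give the class I part of its first term, which belongs to $\psi_4$.
- The entries labelled twist 4 × twist 5 for $D_{7,8}$ give the class I part of its second term, which belongs to $\psi_2$.

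The dominant term of Ref. [10] is therefore the $(2,5)$ kernel convoluted with the wrong LCDA. Since $\psi_4$ does not vanish at $\omega_i=0$, both $\omega_i$ integrals then diverge linearly.

The size of the effect can be seen in closed form. We keep the class I endpoint term, set $\Phi_{22}=\hat\Phi_{22}$, and extend the $y_{2,3}$ integrals to the unit square. We use the exponential model [14], in which $\psi_4=e^{-\omega/\omega_0}/\omega_0^2$. Inserting $\psi_t$ with $t=2$ or $4$ gives

$$X_t=\frac{8\pi^2\alpha_s^2}{27}\,\frac{f^{(2)}m_p^2\hat\Phi_{22}}{P^3\omega_0^4}\,G_t^2,\qquad G_t=\int_\varepsilon^\infty\frac{ds}{s^{t/2}}\,e^{-s}\ln\frac s\varepsilon,\qquad\varepsilon=\frac{\mu^2}{P\omega_0}.\tag{26}$$

In terms of the exponential integral $E_1$,

$$G_2=\frac12(\ln\varepsilon+\gamma_E)^2+\frac{\pi^2}{12}+\sum_{k\ge1}\frac{(-\varepsilon)^k}{k^2\,k!},\qquad G_4=\frac{e^{-\varepsilon}}\varepsilon-E_1(\varepsilon)-G_2 .$$

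Hence $X_2\propto L^4/P^3$, whereas $X_4\propto1/(P\mu^4)$. The latter would exceed the leading power.

**Table 2.** Equation (26) for $\alpha_s=0.5$ and the inputs of Eq. (18). We keep the lowest conformal spin, $\hat\Phi_{22}=6(2\psi_5^0+\phi_5^0)=0.128$ GeV$^2$.

| $\mu$ (GeV) | $G_2$ | $G_4$ | $X_2$ (correct) | $X_4$ (interchanged) |
|---|---|---|---|---|
| 1.0 | 0.43 | 0.38 | $7\times10^{-5}$ | $6\times10^{-5}$ |
| 0.5 | 2.02 | 4.30 | $1.6\times10^{-3}$ | $7.0\times10^{-3}$ |
| 0.25 | 5.31 | 26.6 | $0.011$ | $0.27$ |

With the interchanged projector, a value like that of Ref. [10] appears when gluon virtualities down to $\Lambda_{\rm QCD}^2$ are admitted. The correct projector then gives a result 25 times smaller.

Table 2 is only an illustration. It uses a sharp cut in place of $k_T$-dependent propagators and Sudakov factors, so the close numerical agreement is partly accidental. The identification of the interchange does not rely on it. We also note that Ref. [10] contains one calculation insensitive to the interchange, with a projector proportional to $\slashed v+1$. It gives $f_1(0)=9.2\times10^{-3}$, of the same order as Eq. (18).

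## 4 Summary

We have derived the ${\cal O}(\alpha_s^2)$ amplitude for $\Lambda_b\to p$ through next-to-leading power for all three-quark operators and any weak current. Under the standard endpoint behavior of the LCDAs, it has only logarithmic singularities. Its largest power correction is the quartic logarithm of Eq. (19), a quarter of which comes from gluon exchange between the spectators.

The $(4,5)$ dominance reported in Ref. [10] results from an interchange of $n$ and $\bar n$. The agreement of that calculation with lattice QCD therefore does not show that hard scattering saturates the form factor. Predictions that use the same projector should be re-examined. We have not checked the kernels of Ref. [11].

We do not predict the full value of $f_1(0)$. The region below the cut belongs to the soft overlap, and gluonic operators also enter at next-to-leading power. At the physical $b$ mass $L$ is not large, so numerical work should use the complete kernels of Appendix A. The terms we have evaluated are an order of magnitude below the lattice and sum-rule values, which supports the view that the form factor is mainly soft [6,7,9].

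## Appendix A Factorization formulas

We write ${\cal T}=-{\cal N}/\omega$ and keep the terms of Eqs. (9)–(13) allowed by the selection rules.

For $\sigma=(-,+)$,

$${\cal N}_{-+}=\Big(\frac1{P_{12}}+\beta\Big)\Big(1+\frac1\omega\sum_{a=1}^3P_a|\zeta_a|^2-\frac{\omega|z|^2}P\Big)+{\cal N}_c+{\cal N}_s,\qquad\beta=-\frac{2w}{P_{23}}.\tag{A1}$$

The part quadratic in the collinear transverse momenta is

$$\begin{aligned}{\cal N}_c={}&-\frac{PP_1\,\zeta_{21}\bar\zeta_3}{P_{12}^2\,\omega_2}-\frac{\zeta_2\bar\zeta_{31}}{\omega_3}\\&+\frac1{P_{23}\,\omega}\Big[P\tau_3\,\bar\zeta_1\zeta_{23}\Big(\frac{\tau_3\omega_3}{\omega_2}+w\Big)-P_1\tau_2\,\zeta_1\bar\zeta_{23}\Big(\frac{\tau_2\omega_2}{\omega_3}+w\Big)\Big].\end{aligned}\tag{A2}$$

The part quadratic in the soft transverse momenta is

$$\begin{aligned}{\cal N}_s={}&\frac{\omega_3|z_3|^2}{PP_{12}}-\frac{z_2\bar z_3}{P_3}\Big[\frac\omega{P_2}+\frac{\omega_3}{P_{12}}+\frac{\omega_2}P\Big]\\&+\frac{\omega\,w}{P_{23}^2}\Big[y_1z(\bar z_3+\bar z)+\bar z(z_2+z)-2z_2\bar z_3-4\rho_2|z_2|^2-4\rho_3|z_3|^2\Big]\\&+\frac\omega{P_{23}^2}\Big[(2-y_1)\frac{\tau_2}{\tau_3}\rho_2^2\,\bar z_{23}z-\frac{\tau_3}{\tau_2}\rho_3^2\,z_{23}\bar z\Big].\end{aligned}\tag{A3}$$

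For equal spectator chiralities,

$$\begin{aligned}{\cal N}_{++}=\sum_{i\ne j}\Big\{&-\bar\zeta_{i1}\Big(\frac{\omega_j\bar z_j}{\omega_iP_j}+\frac{\bar z_i}{P_{1i}}\Big)-\frac{P\,\bar z_i\bar\zeta_j}{P_iP_{1i}}\\&+\frac{\tau_j\omega_j}{P_{23}}\Big[\frac{\bar\zeta_{ij}(\bar z-2\bar z_j)}{\omega_i}+\frac{P\,\bar\zeta_1\bar z_{ij}}{P_i\,\omega}\Big]\Big\},\end{aligned}\tag{A4}$$

$$\begin{aligned}{\cal N}_{--}=\sum_{i\ne j}\Big\{&-\frac{P_1\zeta_{i1}}{P_{1i}\,\omega_i}\Big(\frac{\omega_jz_j}{P_j}+\frac{\omega z}P\Big)-\zeta_jz_i\Big(\frac1{P_i}+\frac1{P_{1i}}\Big)\\&+\frac{\tau_j\omega_j}{P_{23}}\Big[\frac{\zeta_{ij}(y_1z-2z_j)}{\omega_i}+\frac{P_1\zeta_1z_{ij}}{P_i\,\omega}\Big]\Big\}.\end{aligned}\tag{A5}$$

In each of Eqs. (A2)–(A5), the first line is class I and the rest is class II.

The helicity-flip kernels are ${\cal U}_{++}=0$ and

$$\begin{aligned}{\cal U}_{-+}&=-\frac{\bar\zeta_{31}}{\omega_3}+\frac{\tau_2\bar\zeta_{23}}\omega\Big(\frac{\tau_2\omega_2}{\omega_3}+w\Big),\\{\cal U}_{--}&=-\sum_{i\ne j}\Big[z_i\Big(\frac1{P_i}+\frac1{P_{1i}}\Big)+\frac{\rho_j\tau_jz_{ij}}{P_i}\Big].\end{aligned}\tag{A6}$$

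The kernels for $(+,-)$ follow from those for $(-,+)$ by $2\leftrightarrow3$.
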